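# Selection of an erosion channel in a nearly uniform porous medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fluid forced through a frangible porous medium carves channels, and in simulations their number and size follow the initial disorder. We solve the weak-disorder limit of the two-dimensional threshold model of this process, at fixed discharge and without redeposition. There is an explicit critical width of the flow cell. Below it the bed stays uniform over the times on which linear theory predicts channels. Above it every generic perturbation grows into the same straight channel, and the disorder decides only where and when it appears. In a cell of large width $L$ the channel ends as a cleared slot of width $(\pi^2\xi^2L\,|d\ln\sigma/d\ln D|)^{1/3}$, where $D$ is the conductivity, $\sigma$ the erosion threshold and $\xi$ the range over which the threshold is averaged. These results are proved for the nonlinear equations.

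---

Seepage through soils, dams and aquifers can remove grains and so open preferred paths for itself. Mahadevan and Mahadevan [1] modeled this by coupling Darcy flow to erosion above a nonlocal threshold. Their simulations produced channels, as do experiments [2,3], and they attributed the number and size of the channels to the initial heterogeneity. Derr et al. [4] simulated the model without redeposition and estimated that the channel width lies between $\zeta$ and $(\zeta^2+\xi^2)^{1/2}$, where $\zeta$ is the correlation length of the disorder. Later work has treated three dimensions [5] and pore networks [6]. Simulations of a related continuum model find that very weak porosity disorder is enough to localize the flow [7].

These studies leave open whether arbitrarily weak disorder makes a channel, and what then sets its size. Here we answer both questions for the model of [1,4], following the solution from two-dimensional initial data to a developed channel and finding the state in which that channel arrests.

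The closest analysis that we know concerns the stability of a softening bar with irreversible damage [8]. A critical length, a squared-cosine mode and a cube root arise there from a Rayleigh quotient restricted to nonnegative functions, and the same mode is the extremal of Nash's inequality on the line [9]. Our contribution is to prove that erosion dynamically selects such a mode, and that its width survives into the final state.

Let $s(x,y,t)$ be the volume fraction of immobile solid. In the model of [1] the mobile grains decouple if the deposition rate vanishes, or if $s$ starts below the deposition threshold. In scaled variables,

$$
\partial_t s=-s\,\big[\,|\nabla p|^2-\sigma(K*s)\,\big]_+ ,\qquad \nabla\cdot\big(D(s)\nabla p\big)=0, \tag{1}
$$

where $[z]_+=\max(z,0)$. The cell is periodic, with width $L$ in $x$ and length $H$ in $y$, and $\langle\cdot\rangle$ is the cell average. We take $p+G(t)y$ periodic and fix $G$ by the discharge, $-\langle D\,\partial_yp\rangle=q$. Data even in $y$ describe a bed of length $H/2$ between two reservoirs.

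The threshold $\sigma\ge0$ is smooth on $[0,1]$, with $\sigma'>0$ on $(0,1)$. The conductivity $D>0$ is smooth on $(0,1)$, with $D'<0$ and $D\ge \mathrm{const}/s$ near $s=0$, as in the Carman–Kozeny law. The kernel $K>0$ is a radial probability density with an exponential moment, and $\xi^2=\int x^2K$. We assume that its transform is strictly decreasing, with $0<\hat K(k)\le C/(1+k^2)$, and that

$$K_L(x)=\sum_j\int K(x+jL,y)\,dy$$

is strictly decreasing on $[0,L/2]$. The Gaussian kernel of [4] has these properties.

If $q>D(s_0)\sqrt{\sigma(s_0)}$, a uniform bed $\bar s(t)$ erodes from $s_0<1$ toward the first root $s_*$ of $D\sqrt\sigma=q$. We assume that this root is positive and simple. Then the coefficients

$$
a=\frac{2s\sigma|D'|}{D}\Big|_{s_*},\qquad b=s\sigma'\big|_{s_*} \tag{2}
$$

satisfy $\gamma\equiv a-b>0$. The sum $LK_L(0)=\sum_j\hat K(2\pi j/L)$ increases strictly from $1$ to $\infty$ with $L$, so there is a unique width $L_c$ with

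$$
\sum_{j\in\mathbb Z}\hat K(2\pi j/L_c)=a/b. \tag{3}
$$

Call a function of $x$ a *bump* if it is even, nonnegative, nonzero and nonincreasing on $[0,L/2]$. We will show that for $L>L_c$ the problem

$$
\lambda E=\big[\,bK*E-a\langle E\rangle\,\big]_+,\qquad \lambda>0,\quad E(0)=1, \tag{4}
$$

has exactly one bump solution. It is positive precisely on an interval $|x|<w/2$, with $w<L$.

Now start from $s=s_0e^{-\epsilon\eta(x,y)}$, with $\eta$ any Lipschitz function. Write its longest transverse Fourier component as $\eta_1\cos[2\pi(x-x_0)/L]$ with $\eta_1\ge0$, and put $\lambda_1=b\hat K(2\pi/L)$. We prove three statements.

**(I)** *If $L\le L_c$, then for every fixed $\tau$, $s-\bar s\to0$ as $\epsilon\to0$, uniformly in space and for $0\le t\le\tau\ln(1/\epsilon)$.*

**(II)** *If $L>L_c$ and $\eta_1\ne0$, then as $\epsilon\to0$*

$$
s(x+x_0,\,y,\,T_\epsilon+t)\to S(x,t),\qquad 
T_\epsilon=\frac{\gamma+\lambda}{\lambda(\gamma+\lambda_1)}\ln\frac1{\epsilon\eta_1}+\mathrm{const}, \tag{5}
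$$

*uniformly in space and on bounded intervals of $t$. Neither the constant nor $S$ depends on $\eta$. The limit $S$ solves (1) for all real $t$, is even in $x$ and nondecreasing on $[0,L/2]$, and satisfies $\ln(s_*/S)=e^{\lambda t}E+O(e^{2\lambda t})$ as $t\to-\infty$.*

**(III)** *Let $S_\infty=\lim_{t\to\infty}S$. As $L\to\infty$,*

$$
w\sim\Big(\frac{2\pi^2b}{a}\,\xi^2L\Big)^{1/3}=\Big(\pi^2\xi^2L\,\Big|\frac{d\ln\sigma}{d\ln D}\Big|_{s_*}\Big)^{1/3}. \tag{6}
$$

*For each $\theta>0$, $S_\infty\to0$ uniformly on $|x|\le(1-\theta)w/2$, while $S_\infty=s_*$ exactly for $w/2+C\ln L\le|x|\le L/2$. The final share of the discharge carried by the channel tends to $1-\sqrt{\sigma(0)/\sigma(s_*)}$.*

To derive these results, put $u=\ln(s_*/s)$, so that (1) reads

$$\partial_tu=[F(u)]_+,\qquad F=|\nabla p|^2-\sigma(K*s).$$

We write $\|z\|^2=\langle z^2\rangle$. We also use the Sobolev space $W=W^{1,r}$ with $r$ slightly above 2, whose functions are Hölder continuous.

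By the Schauder and Calderón–Zygmund estimates for the pressure, $F$ is smooth on Hölder spaces, and $F'(u)$ is bounded on every $L^r$, $1<r<\infty$, with locally Lipschitz dependence on $u$ in any Hölder norm. Translation invariance gives $\nabla F(u)=F'(u)\nabla u$. On bounded subsets of $W$, therefore, $[F]_+$ is bounded in $W$ and Lipschitz in $L^2$. Picard iteration gives a unique solution for as long as $\|u\|_W$ stays finite.

At $u=0$, a change $\delta D=s_*|D'|u$ produces a pressure change with $D\nabla^2\delta p=G\,\partial_y\delta D$, and the fixed discharge gives $\delta G=-G\langle\delta D\rangle/D$. Hence $F(u)=Au+O(\|u\|_W^2)$ in $W$, where

$$
Au=bK*u-aPu \tag{7}
$$

and $P$ is the Fourier multiplier $k_y^2/|k|^2$, equal to 1 at $k=0$. Since $P\ge0$, the feedback through conductivity damps small perturbations, and their growth comes from the weakening of the threshold.

On functions of $x$ alone, $A$ reduces to the compact operator $A_0$ with kernel $bK_L(x-x')-a/L$. If $A_0$ acts on each line $y=\mathrm{const}$, a comparison of symbols gives $A\le A_0$.

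We need two estimates that hold however the eroding region moves. Let $Q$ be bounded and self-adjoint with $Q\le\beta$, where $\beta>0$, and let $0\le\chi(x,y,t)\le1$. Then

$$
\partial_tz=\chi Qz\quad\Longrightarrow\quad\|z(t)\|\le(2+\|Q\|/\beta)^{1/2}e^{\beta t}\|z(0)\|. \tag{8}
$$

Indeed $N=\langle z(2\beta-Q)z\rangle\ge\beta\|z\|^2$ obeys

$$\dot N\le4\beta\langle z\,\partial_tz\rangle-2\|\partial_tz\|^2\le2\beta^2\|z\|^2\le2\beta N.$$

Next take $Q=-aP$. Its propagator has an arbitrarily small growth rate in $L^2$ by (8), and a finite one in $L^4$, uniformly in $\chi$. By Riesz–Thorin interpolation, its rate in $L^r$ is below any given $\beta/2$ once $r$ is close enough to 2. Each derivative $z=\partial_iu$ satisfies

$$\partial_tz=\chi\big[-aPz+O(\|u\|_W)z-\partial_i\sigma(K*s)\big],\qquad \chi=1_{F>0}.$$

The last term is $O(\|u\|)$ in $L^r$, because $K$ maps $L^2$ to $H^2$. While $\|u\|_W$ stays small, Gronwall's and Poincaré's inequalities therefore give

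$$
\|u(t)\|_W\le C\|u(t)\|+Ce^{\beta t}\|u(0)\|_W+C\int_0^te^{\beta(t-t')}\|u(t')\|\,dt'. \tag{9}
$$

We can now follow the first stage of the evolution, during which the whole bed erodes. When $\eta_1\neq0$ we translate and rescale so that $x_0=0$ and $\eta_1=1$. The uniform solution obeys $\bar u\sim-C_0e^{-\gamma t}$ with $C_0>0$. As long as $F>0$ everywhere, $v=u-\bar u$ satisfies

$$\partial_tv=F'(\bar u)v+O(\|v\|_W^2).$$

Here $F'(\bar u)$ has the form (7), with coefficients that converge exponentially to $a$ and $b$.

The largest eigenvalue of $A$ is $\lambda_1$. It belongs to $k=(\pm2\pi/L,0)$ and is separated from the rest by a gap. By interpolation, the gap in growth rates persists in $W$ for $r$ near 2. Duhamel's formula then gives $\|v\|_W\le C\epsilon e^{\lambda_1t}$ while this quantity is small. It also gives

$$v=\epsilon e^{\lambda_1t}\,[\,C_1\cos(2\pi x/L)+o(1)\,]$$

when $t\to\infty$ and $\epsilon e^{\lambda_1t}\to0$, with $C_1>0$ independent of $\eta$.

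Define $t_1$ and $\delta$ by $\delta=e^{-\gamma t_1}=\epsilon e^{\lambda_1t_1}$. Since $F\ge C^{-1}e^{-\gamma t}-C\epsilon e^{\lambda_1t}$, this stage lasts at least until $t_1-O(1)$. Gronwall's inequality then shows that, on bounded intervals, $\delta^{-1}u(t_1+t)$ is bounded in $W$ and converges in $L^2$ to the solution of

$$
\partial_tV=[A_0V]_+,\qquad V=-C_0e^{-\gamma t}+C_1e^{\lambda_1t}\cos(2\pi x/L)\ \text{ for large negative }t. \tag{10}
$$

The threshold thus starts to act while the perturbation is still of size $\delta\ll1$. This is why linear stability theory, which predicts channels for every $L$, fails.

For $L\le L_c$ the kernel of $A_0$ is nowhere positive, so $\langle fAf\rangle\le0$ for all $f(x,y)\ge0$. The erosion rate $f=[F(u)]_+$ then obeys

$$\tfrac12\tfrac{d}{dt}\|f\|^2=\langle fF'(u)f\rangle\le C\|u\|_W\|f\|^2.$$

Restart the clock at the time $t_1-O(1)$, when $\|u\|_W\le C\delta$ whether or not $\eta_1$ vanishes. While $\|u\|_W\le\delta^{1/2}$ and $t\le\tau\ln(1/\epsilon)$, we get $\|f\|\le C\delta$ and so $\|u\|\le C\delta(1+t)$. By (9), $\|u\|_W\le C\delta(1+t)^2e^{\beta t}$. As $\delta$ is a positive power of $\epsilon$, this is $o(\delta^{1/2})$ if $\beta$ is chosen small enough. The assumed bound therefore persists, which proves (I).

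For $L>L_c$ we begin with (4), using the idea of Burger, Di Francesco and Franek [10] of applying the Krein–Rutman theorem to the derivative of the profile. On odd functions, $A_0$ acts through

$$
\kappa(x,x')=b\,[K_L(x-x')-K_L(x+x')]>0,\qquad 0<x,x'<L/2. \tag{11}
$$

Let $B_\ell$ be the operator with this kernel on $(0,\ell)$. It is compact and symmetric with positive kernel. Its norm $\mu(\ell)$ is thus a simple eigenvalue with a positive eigenfunction, no other eigenvalue has a nonnegative eigenfunction, and $\mu$ increases strictly with $\ell$.

If a bump $E$ solves (4), then $A_0E$ decreases strictly on $[0,L/2]$ by (11), and it has negative mean $-\gamma\langle E\rangle$. So $E>0$ exactly on some interval $|x|<\ell<L/2$. Differentiating (4) shows that $-E'$ is the positive eigenfunction of $B_\ell$. Hence $\lambda=\mu(\ell)$, and $\ell$ determines $E$.

If a second solution had $\tilde\ell>\ell$, then $\tilde\lambda>\lambda$. But

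$$\tilde\lambda\langle E\tilde E\rangle=\langle EA_0\tilde E\rangle=\langle\tilde EA_0E\rangle\le\lambda\langle E\tilde E\rangle,$$

a contradiction. The bump is therefore unique.

Its existence, and its selection, follow from (10). Put $h=A_0V$, $f=[h]_+$ and $g=-\partial_xh$. Then

$$\partial_tg=B_{L/2}(\chi g),\qquad \chi=1_{h>0},$$

so $g$ stays positive on $(0,L/2)$ and increases with time. The rate $f$ never vanishes identically, since a Lipschitz evolution cannot reach an equilibrium in finite time. Thus $f$ is always a bump.

Let $n=f/\|f\|$ and $R=\langle nA_0n\rangle=\frac{d}{dt}\ln\|f\|$. As in the method of logarithmic convexity [11],

$$
\partial_tn=\chi A_0n-Rn,\qquad \dot R=2\|\partial_tn\|^2. \tag{12}
$$

Because $bK_L(0)>a/L$, there is an $\ell_0>0$ such that $R>0$ whenever $f$ is supported in $|x|\le\ell_0$. Suppose that $R\le0$ for all time. Then $\|f\|$ would be bounded as $t\to\infty$, and $\chi=1$ on $(0,\ell_0)$. But $g$ would then grow at least linearly there, and so would $f(x)\ge\int_x^{\ell_0}g$. This is impossible, so $R$ increases to a limit $\lambda>0$.

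By (12), $\int^\infty\|\partial_tn\|^2dt<\infty$, so $n$ changes by $o(1)$ over late intervals of any fixed length. Integrating $\partial_tV=f$ gives $V/\|f\|=n/\lambda+o(1)$, and hence $\lambda n=[A_0n]_++o(1)$. Since $A_0$ is compact, $n(t)$ is precompact, and each limit point is a bump that solves (4) after normalization. By uniqueness,

$$
V/\|V\|\to E/\|E\|. \tag{13}
$$

We must next show that this profile withstands two-dimensional and nonlinear perturbations during the long time it needs to reach finite amplitude. Let $\ell=w/2$, and let $\chi_*$ be the indicator of the strip $|x|<\ell$. We claim that the top of the spectrum of $\chi_*A\chi_*$ is the isolated eigenvalue $\lambda$, with eigenspace spanned by $E$ and $E'$.

For odd functions of $x$ this is the statement $\lambda=\mu(\ell)$. If $\psi(x)$ is an even eigenfunction with eigenvalue $\nu\ge\lambda$, differentiation gives

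$$(\nu-B_\ell)(-\psi')=\psi(\ell)\,\kappa(\cdot,\ell).$$

If $\nu>\lambda$, choose the sign so that $\psi(\ell)\ge0$. The Neumann series gives $-\psi'\ge0$, so $\psi\ge0$, which contradicts orthogonality to $E$. If $\nu=\lambda$, pairing with $-E'$ gives $\psi(\ell)=0$, and then $\psi\propto E$.

On all modes with $k_y\ne0$, $A$ is bounded above by the single operator in $x$ with symbol

$$b\hat K\big(\sqrt{k_x^2+4\pi^2/H^2}\big)-a1_{k_x=0}.$$

This operator is compact and strictly less than $A_0$. Its restriction to the strip therefore has spectrum bounded away from $\lambda$ from below, which proves the claim.

It follows that $e^{-\lambda t}e^{t\chi_*A}$ converges in norm to a bounded projection $\Pi$ onto the span of $E$ and $E'$. To allow the edges of the strip to move, let $\Phi_\chi$ and $\Psi_\chi$ be the propagators of $\chi A$ and $-a\chi P$. They are related by

$$\Phi_\chi(T,0)=\Psi_\chi(T,0)+b\int_0^T\Phi_\chi(T,t)\,\chi\,K*\Psi_\chi(t,0)\,dt .$$

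The first term is $O(e^{\lambda T/2})$ for every $\chi$, by (8). If $\chi\to\chi_*$ in measure, the propagators and their adjoints converge strongly. Since convolution with $K$ is compact, the integral then converges in norm. We may therefore fix a large $T$, with $e^{\lambda T}>\|\Pi\|+1$, such that

$$
\|e^{-\lambda T}\Phi_\chi(T,0)-\Pi\|\le\tfrac14 \tag{14}
$$

whenever $\chi$ is close enough to $\chi_*$ in measure over $0<t<T$.

Suppose now that at some instant, called $t=0$, we have $\|u-cE\|\le cd$ and $\|u\|_W\le Mc$, with $d$ small. We claim that there are constants $C$ and $c_*$, depending on $M$ but not on $c$ or $d$, such that

$$
\|u\|_W\le Cce^{\lambda t},\qquad\|u-ce^{\lambda t}E\|\le Cce^{\lambda t}(d+ce^{\lambda t})\qquad\text{while }ce^{\lambda t}\le c_*. \tag{15}
$$

Consider one step of length $T$, and assume provisionally that $\|u\|_W\le M'c$ during it. The difference $z=u/c-e^{\lambda t}E$ obeys $\partial_tz=\chi Az+O(c)$. Here $\chi\in[0,1]$ is the difference quotient of $[\cdot]_+$ between $Au/c$ and $e^{\lambda t}AE$. Since $z$ is small and $AE\ne0$ almost everywhere, $\chi$ is close to $\chi_*$. So (14) gives

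$$u(T)=ce^{\lambda T}\big[(1+\alpha)E+\vartheta E'+\tilde z\big],\qquad|\alpha|+|\vartheta|\le Cd,\quad\|\tilde z\|\le d/4+O(c).$$

As $E\in H^1$, the first two terms in the bracket equal $(1+\alpha)E(x+\vartheta)+o(d)$. The step can thus be repeated with $E$ shifted, $c$ replaced by $(1+\alpha)e^{\lambda T}c$, and $d$ replaced by $d/2+O(c)$.

The successive amplitudes $c_j$ grow by at least $e^{3\lambda T/4}$ per step, and $\sum_{i\le j}d_i=O(d+c_j)$. This sum bounds the total shift and the total correction to the amplitude. Estimate (9) with $\beta=\lambda/2$ gives $\|u\|_W\le C(M+1)c_j$ on step $j$, with $C$ independent of $M'$. Choosing $M'>C(M+1)$ and then $c_*$ small justifies the provisional bound and proves (15).

The same argument applies to $V$, without the $O(c)$ terms and without any limit on the amplitude. By (9) and (13), we may start it at a late time with $M$ fixed and $d$ as small as we like. Hence $e^{-\lambda t}V\to C_2E$ for some $C_2>0$.

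Define $T_\epsilon$ by $\delta C_2e^{\lambda(T_\epsilon-t_1)}=1$, which is the formula in (5). Apply (15) to $u$ from time $t_1+t'$, with $c=\delta C_2e^{\lambda t'}$. By (9), $M$ can be taken independent of $t'$. Let $\epsilon\to0$ and then $t'\to\infty$. The functions $u(T_\epsilon+t)$ are precompact by the Arzelà–Ascoli theorem, and each limit is a solution $U$, defined for $t$ below a fixed constant, with

$$
\|U\|_W\le Ce^{\lambda t},\qquad\|U-e^{\lambda t}E\|\le Ce^{2\lambda t}. \tag{16}
$$

Only one solution satisfies (16). The difference $z$ of two of them obeys $\partial_tz=\chi[A+O(e^{\lambda t})]z$, with $\chi\to\chi_*$ in measure as $t\to-\infty$. By (14), $\|z\|$ grows by at most $(\|\Pi\|+1)e^{\lambda T}<e^{2\lambda T}$ over each early step. Since $z=O(e^{2\lambda t})$, it vanishes.

Thus $U$ is the same for all $\eta$, and we may identify it by taking $\eta=\cos(2\pi x/L)$. That solution is even and independent of $y$. Its slope $g=-\partial_xu$ obeys $\partial_tg=\chi\sigma'K*(sg)$, so it stays nonnegative on $(0,L/2)$ by (11). The limit $S=s_*e^{-U}$ therefore has the shape stated in (II), and

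$$
\partial_tU=[G^2-\sigma(K*S)]_+,\qquad G=q/\langle D(S)\rangle. \tag{17}
$$

Here $G^2$ decreases from $\sigma(s_*)$. The right side and its $x$-derivative are bounded, so $U$ exists for all time.

The convergence extends to any bounded interval of later times. While $u$ stays near $U$ in a Hölder norm of exponent less than $1-2/r$, $F'(u)$ is bounded on $L^2$ and $L^r$. Gronwall's inequality then keeps $\|u\|_W$ bounded and gives $\|u-U\|\to0$. Interpolating between these two bounds shows that the Hölder distance also tends to zero, so $u$ does stay near $U$. This proves (II).

To find the width in a large cell, we let $L\to\infty$. From here on, constants do not depend on $L$. At the edge of the bump, $bK*E=a\langle E\rangle$. Hence $b\min_{|x|\le w}K_L\le a/L$, which forces $w\to\infty$. The trial function $\sin(2\pi x/w)$ for $\mu(w/2)$ gives $b-\lambda\le C/w^2$. Pairing (4) with $E$, and its derivative with $E'$, then yields

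$$
a\langle E\rangle^2\le Cw^{-2}\|E\|^2,\qquad\langle E'(E'-K*E')\rangle\le Cw^{-2}\|E'\|^2. \tag{18}
$$

Use the variable $X=x/w$, normalize $dE/dX$ in $L^2(dX)$, and split it into its parts with $|k|\le1$ and $|k|>1$. Since $1-\hat K\ge C^{-1}\min(k^2,1)$, the second inequality in (18) shows that the first part is bounded in $H^1$ and the second is $O(1/w)$ in $L^2$. The rescaled profiles are therefore precompact in $H^1_0(-\frac12,\frac12)$.

In particular $\langle E\rangle^2/\|E\|^2\ge C^{-1}w/L$, and the first inequality gives $w^3\le CL$. Thus $L/w\to\infty$, and the derivative of any limit $\mathcal E$, extended by zero, lies in $H^1(\mathbb R)$. Multiplying (4) by $w^2$ and testing against smooth functions supported inside the interval gives, along a subsequence,

$$\tfrac12b\xi^2\mathcal E''+\big[\lim w^2(b-\lambda)\big]\mathcal E=\lim aw^2\langle E\rangle,\qquad\mathcal E=\mathcal E'=0\ \text{ at }X=\pm\tfrac12.$$

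The only bump solution with $\mathcal E(0)=1$ is $\cos^2\pi X$, for which the two limits are $2\pi^2b\xi^2$ and $\pi^2b\xi^2$. Since then $\langle E\rangle\sim w/2L$, we obtain (6). We also obtain $\lambda\to b$, and $E(wX)\to\cos^2\pi X$ uniformly on $|X|\le\frac12$.

Finally, we show that the nonlinear stage preserves this width. By (17), $z=U-e^{\lambda t}E$ obeys $\partial_tz=\chi A_0z+O(\|U\|_\infty^2)$. Since $2\lambda>b$, we may integrate from $t=-\infty$. We first bound $\|z\|$ by (8) with $\beta=b$, and then use $\|A_0z\|_\infty\le b\|z\|_\infty+a\|z\|$. This gives

$$\|z(t)\|_\infty\le C\int_{-\infty}^t(1+t-t')\,e^{b(t-t')}\|U(t')\|_\infty^2\,dt'.$$

A continuity argument on the bound $\|U\|_\infty\le2e^{\lambda t}$ now yields, with $t_0$ independent of $L$,

$$
\|U-e^{\lambda t}E\|_\infty\le Ce^{2\lambda t},\qquad t\le-t_0. \tag{19}
$$

Define $t_-$ by $e^{\lambda t_-}=L^{-2}$. Outside an interval $J=\{|x|\le w/2+C\ln L\}$, the exponential tail of $K$ gives $A_0E\le-1/L$. By (19), $F(U)<0$ there for all $t\le t_-$, so $U(t_-)$ vanishes outside $J$.

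Equation (19) also gives $G^2\le\sigma(s_*)-L^{-3}$ at $t_-$, and hence at all later times. Thus

$$\partial_tU\le[\,CK*U-L^{-3}\,]_+\qquad\text{for }t\ge t_-.$$

By comparison, $U\le\exp[C(t-t_-)-m\,\mathrm{dist}(x,J)]$ for a small fixed $m>0$. Inserting this bound in the last inequality shows that

$$
U(x,t)=0\qquad\text{for }|x|\ge w/2+C(\ln L+t-t_-). \tag{20}
$$

Inside the bump, (19) provides a fixed time at which $U$ exceeds a positive constant on $|x|\le(1-\theta/2)w/2$. Over any bounded interval of later times, $U$ is bounded and occupies a vanishing fraction of the cell, so $G^2\to\sigma(s_*)$. On $|x|\le(1-\theta)w/2$ the rate (17) is then bounded below by a positive constant that does not depend on the interval. Given any small $s'\in(0,s_*/9)$, we therefore have $S\le s'$ there by a time independent of $L$.

Take $\theta=1/2$, so that $K*S\le2s'$ on $|x|\le w/8$ from then on. As long as $G^2\ge\sigma(3s')$, $S$ decays exponentially in this core. Because $D\ge\mathrm{const}/S$, the conductance of the core grows exponentially. So $G^2$ falls below $\sigma(3s')$ within a time $O(\ln L)$, and by (20) the channel has widened by only $O(\ln L)$.

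Every point beyond the eroded interval has intact bed on one side, so that $K*S\ge(\frac12-o(1))s_*>3s'$ there. This holds whatever happens inside the interval, and these points never erode again.

We also have $G^2>\sigma(0)$ at all times, since $U$ cannot reach an equilibrium in finite time. As $s'$ was arbitrary, the final value of $G^2$ tends to $\sigma(0)$. The intact bed carries a share $G/\sqrt{\sigma(s_*)}+o(1)$ of the discharge, which completes the proof of (III).

For example, take the threshold $\sigma=\frac12[1+\tanh2\pi(s-0.6)]$ of [1], with the Gaussian kernel and the conductivity $D=(1-s)^3/s^2$ of [4]. At the discharge for which $s_*=0.6$, we have $a/b\approx3.45$ and $L_c\approx8.6\,\xi$. In a wide cell $w\approx1.8\,(\xi^2L)^{1/3}$, and the channel carries about 97% of the flow.

The results also limit how finely a pattern can be seeded. Applied to a weak seed of period $L/N$ with a nonzero fundamental component, they give $N$ channels if $L/N>L_c$, and none on logarithmic times otherwise.

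The model thus has a pattern of its own, which weak disorder triggers but does not shape. We have taken $\epsilon\to0$ first, then $t\to\infty$, then $L\to\infty$, and we have not controlled all times at fixed $\epsilon$. Nor have we treated redeposition, three dimensions, or the pointwise uniform inlet flux used in [1].

The order of the limits matters in practice. As a rough estimate, the longest transverse mode outgrows the next during the first stage only if $\ln(1/\epsilon)\gg aL^2/(6\pi^2b\xi^2)$. There is therefore no conflict with the disorder-controlled patterns that [1,4] found at finite noise in wide cells. Carefully packed cells with widths near $L_c$ offer the most direct test of (3)–(5), and the crossover from one channel to many as the disorder grows remains open.

---

[1] A. Mahadevan and L. Mahadevan, *Flow-induced channelization in a porous medium*, arXiv:1009.0565 (2010).

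[2] A. Mahadevan, A. V. Orpe, A. Kudrolli and L. Mahadevan, EPL **98**, 58003 (2012).

[3] A. Kudrolli and X. Clotet, Phys. Rev. Lett. **117**, 028001 (2016).

[4] N. J. Derr, D. C. Fronk, C. A. Weber, A. Mahadevan, C. H. Rycroft and L. Mahadevan, Phys. Rev. Lett. **125**, 158002 (2020).

[5] P. L. B. Fischer, J. Tauber, T. Koch and L. Mahadevan, arXiv:2509.26101 (2025).

[6] A. Zareei, D. Pan and A. Amir, Phys. Rev. Lett. **128**, 234501 (2022).

[7] A. F. V. Matias, R. C. V. Coelho, H. A. Carmona, J. S. Andrade Jr. and N. A. M. Araújo, arXiv:2604.08025 (2026).

[8] K. Pham, J.-J. Marigo and C. Maurini, J. Mech. Phys. Solids **59**, 1163 (2011).

[9] E. A. Carlen and M. Loss, Int. Math. Res. Not. **1993**, 213 (1993).

[10] M. Burger, M. Di Francesco and M. Franek, Commun. Math. Sci. **11**, 709 (2013); arXiv:1103.5365.

[11] S. Agmon and L. Nirenberg, Commun. Pure Appl. Math. **20**, 207 (1967).
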